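\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\La}{\mathscr L}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\M}{\mathfrak M}
\newcommand{\G}{\mathfrak G}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sW}{\mathsf W}
\newcommand{\sP}{\mathsf P}
\newcommand{\sK}{\mathsf K}
\newcommand{\Col}{\mathrm{Col}}

\title[Invariance and categoricity]{Invariance and categoricity:\\ the quantifiers fixed by their rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Invariance under permutations is widely thought to count too many quantifiers as logical. A current remedy is to demand also that a quantifier be the only one to obey its rules of inference. We determine what this demand amounts to. A quantifier that is fixed by its rules in every forcing extension is invariant under potential isomorphism. If its logic is moreover axiomatizable or countably compact, it is first-order definable, and this holds with and without equality. Given a proper class of Woodin cardinals, finitely many such rules fix exactly the canonical extensions of the $\Omega$-recursive classes of countable structures. Without the clause about forcing, ZFC does not decide the matter. The characterization of first-order logic by axiomatizability and uniqueness is then consistent. In $L$, however, finitely many rules fix, domain by domain, exactly the $\Delta^2_1$ classes of infinite structures, and they also fix a countably compact, axiomatizable proper extension of first-order logic.
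\end{abstract}

\maketitle

\section{Introduction}

The meaning of a quantifier can be approached from two sides. One may say which differences between structures it ignores, by naming transformations under which it is invariant. Or one may say which inferences it supports, by laying down rules that no other quantifier obeys. Each approach has produced a criterion of logicality, and the first thing to ask of such a criterion is which quantifiers satisfy it.

On the side of invariance the answer is known. By McGee's theorem \cite{McGee}, the quantifiers that are logical in the sense of Tarski \cite{Tarski} and Sher \cite{Sher} are those definable, domain by domain, in $\La_{\infty\infty}$. Bonnay and Engstr\"om \cite{BE} derive this from a Galois correspondence going back to Krasner \cite{Krasner}, and extend the correspondence to languages without equality. They conclude that infinitary syntax is built into the method, whether one uses permutations or the similarities of Feferman \cite{Fef99}. Further conditions have been tried, among them invariance under potential isomorphism \cite{Bonnay}, absoluteness \cite{Bar72,Fef10}, and model-theoretic closeness to first-order logic \cite{KV}.

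On the side of rules much less is known. The demand for uniqueness goes back to Carnap \cite{Carnap} and Belnap \cite{Belnap}, and was taken up for the usual constants by Bonnay and Westerst\aa hl \cite{BW}. Feferman \cite{Fef15} showed that under a Henkin semantics rules fix only first-order quantifiers. Engstr\"om \cite{Eng} traced this to the weakness of that semantics, and asked which quantifiers are implicitly defined by $\Pi^1_1$ sentences when the semantics is standard. Bonnay and Speitel \cite{BS} then made uniqueness under the standard semantics, together with isomorphism invariance, into a criterion of logicality. The quantifier `there are infinitely many' meets their criterion and `there are uncountably many' does not, although only the second has a complete calculus (see also \cite{Speitel}). As far as we know, no analogue of McGee's theorem has been found for this criterion. Nor has it been known whether completeness and uniqueness together single out first-order logic.

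This paper addresses both problems. Much turns on whether uniqueness is required to survive forcing, as it does whenever it is provable in ZFC. If it is, the proposals listed above fall into line. Uniqueness implies absoluteness and invariance under potential isomorphism, and for rules without equality it implies invariance under similarities. First-order logic is then the strongest axiomatizable logic that is fixed by its rules (Theorem \ref{thm:fo}). Our main result (Theorem \ref{thm:main}) says exactly which quantifiers finitely many such rules can fix, assuming large cardinals. They form a logic that defines well-order and has both the L\"owenheim--Skolem and the interpolation property. If uniqueness is not required to survive forcing, the answers to both problems are independent of ZFC (Theorem \ref{thm:two}).

Section \ref{sec:rules} gives the definitions and a way of compiling set-theoretic conditions into rules. Section \ref{sec:fo} leads from uniqueness to invariance and to first-order logic. Section \ref{sec:main} proves the main result, from facts about universally Baire sets that are listed there. Section \ref{sec:two} treats the criterion in its original form, and Section \ref{sec:final} returns to the question of logicality.

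\section{Rules and implicit definitions}\label{sec:rules}

\subsection{Categorical sets of rules}

We work in ZFC. Structures are relational and have non-empty universes. A \emph{quantifier} of type $(i_1,\dots,i_k)$ is an isomorphism-closed class of structures $\A=(A,R_1,\dots,R_k)$ with $R_j\subseteq A^{i_j}$. A symbol $\sQ$ of that type builds formulas
\[\sQ\, x,\bar x_1,\dots,\bar x_k\,(\phi_0,\phi_1,\dots,\phi_k).\]
Here $\phi_0$ defines a set $A$, and the other formulas define relations, which we restrict to $A$. The formula is true if $A\ne\emptyset$ and the resulting structure belongs to the quantifier. We write $\sQ(\A)$ when it is clear which formulas define $\A$. For a finite tuple $\bar Q$ of quantifiers, $\La(\bar Q)$ is the resulting extension of first-order logic, and $\La^-(\bar Q)$ is its equality-free part. Both contain $\top$. A logic is \emph{axiomatizable} if its valid sentences are recursively enumerable.

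Fix finitely many quantifier symbols. A \emph{rule} is a sentence of this language whose relation symbols are read as schematic letters, so that it is required to hold in all structures.\footnote{A rule can thus be written as a second-order sentence all of whose second-order quantifiers are universal, though they need not all stand in front. This is the sense of $\Pi^1_1$ in which we take Engstr\"om's question. Section \ref{sec:fo} applies without change to rules with infinitely many premises.} An \emph{interpretation} on a domain $D$ assigns to each symbol a set of structures of its type with universes included in $D$, closed under isomorphism among such structures. It is a \emph{solution} of a set $\Gamma$ of rules if it makes each rule true in each structure whose universe is included in $D$. We say that $D$ \emph{settles} $\A$ if $A\subseteq D$ and all solutions on $D$ agree about $\A$.

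\begin{defin}
A set $\Gamma$ of rules is
\begin{itemize}
\item \emph{categorical} if it has a solution on every domain, and every structure is settled by some domain;
\item \emph{locally categorical} if it has exactly one solution on every domain;
\item \emph{generically categorical} if it is categorical in $V$ and in every set-forcing extension of $V$.
\end{itemize}
\end{defin}

Local categoricity, which implies categoricity, is the notion at issue in \cite{Eng,BS}.\footnote{Those papers consider one unrelativized quantifier at a time. Several relativized quantifiers can be merged into one such quantifier, with extra unary arguments to name the universe and to select the component. Up to definability nothing changes. Closure under isomorphism can itself be stated as a rule, using a schematic letter for the isomorphism.} Generic categoricity asks that the rules do their job whichever complete Boolean algebra supplies the truth values. A finite set of rules has this property whenever ZFC proves that it is categorical.

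\begin{lemma}\label{lem:unique}
A categorical set $\Gamma$ is valid under exactly one tuple $\bar Q$ of quantifiers, and $\bar Q$ is definable from $\Gamma$.
\end{lemma}

\begin{proof}
Solutions restrict to subdomains, so a structure settled by $D$ is settled in the same way by every larger domain. Let $Q_i$ consist of the structures that are settled positively for $\sQ_i$. Given $D$, some $D'\supseteq D$ settles all structures on subsets of $D$, and a solution on $D'$ agrees with $\bar Q$ on these. Hence the $Q_i$ are quantifiers and validate $\Gamma$. Any other tuple validating $\Gamma$ gives a solution on every domain, and so agrees with $\bar Q$.
\end{proof}

We say that $\Gamma$ \emph{determines} each of the $Q_i$. For example, consider the following rules.
\begin{itemize}
\item[(W1)] If $\sW(A,<)$, then $<$ linearly orders $A$, and if $\emptyset\neq X\subseteq A$ then $X$ has a least element.
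\item[(W2)] If $<$ linearly orders $A\neq\emptyset$ and $\sW$ holds of every non-empty segment $\{b:b<a\}$, then $\sW(A,<)$.
\end{itemize}
By the first, a solution contains only well-orders. By the second and transfinite induction, it contains all of them. So these rules determine the class $W$ of well-orders, both locally and generically.

\subsection{Rules as $\Pi_1$ conditions}

Let $\sigma$ be a $\Pi_1$ sentence in the language with $\in$ and a unary predicate $\mathsf S$. We say that $\sigma$ \emph{defines} the class $S$ if $(V,\in,S)\models\sigma$ and, for all sufficiently large $\lambda$, the set $S\cap H(\lambda^+)$ is the only interpretation of $\mathsf S$ that makes $\sigma$ true in $H(\lambda^+)$. It defines $S$ \emph{locally} if this holds for all infinite $\lambda$. When checking that a condition is $\Pi_1$ we may use absolute operations such as tuples, products, syntax and recursions on $\omega$, since we can quantify universally over a transitive set in which they are computed.

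\begin{lemma}\label{lem:compile}
From $\sigma$ and a finite list of types one can compute a finite set $\Gamma_\sigma$ of rules with the following properties. Suppose that $\sigma$ defines $S$ and that the classes $Q_i=\{\A:(i,\A)\in S\}$ are quantifiers of the given types. Then $\Gamma_\sigma$ is categorical and determines the $Q_i$. If $\sigma$ defines $S$ locally and the $Q_i$ contain only infinite structures, then one further rule for each $Q_i$ makes it locally categorical.
\end{lemma}

\begin{proof}
A \emph{picture} is a structure $(A,E,<)$ in which $<$ is an infinite well-order and $E\subseteq{<}$ is extensional. This can be expressed with $\sW$. Each point of a picture \emph{represents} a set, its image under the Mostowski collapse. We use one more symbol $\sP$, and call the point $a$ \emph{marked} if $\sP(A,E,<,\{a\})$. The rules are (W1), (W2) and the following.
\begin{itemize}
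\item[(P1)] If $\sP(A,E,<,U)$, then $(A,E,<)$ is a picture and $U$ is a singleton.
\item[(P2)] If $h$ is an $E$-isomorphism between $E$-closed subsets of two pictures, then $a$ is marked iff $h(a)$ is marked.
\item[(P3)] Every picture satisfies $\sigma$, with $\in$ read as $E$ and $\mathsf S$ as `marked'.
\item[(L$_i$)] If $a$ represents a pair $(i,\A)$ with $\A$ of the type of $\sQ_i$, then $a$ is marked iff $\sQ_i$ holds of the copy of $\A$ defined in the picture from $a$.
\end{itemize}
Let $P$ be the quantifier that marks the points representing members of $S$. Since $\Pi_1$ sentences pass to transitive sets, the rules are valid under $W$, $P$ and the $Q_i$.

Now take any solution on a domain $D$ of infinite size $\lambda$. It interprets $\sW$ correctly. The pictures on subsets of $D$ represent exactly the infinite transitive sets in $H(\lambda^+)$. By (P2), whether a point is marked depends only on the set it represents, and this gives a set $S'\subseteq H(\lambda^+)$. By (P3), $(H(\lambda^+),\in,S')\models\sigma$. If this forces $S'=S\cap H(\lambda^+)$, then (P1) and (L$_i$) show that the solution is the intended one. This proves categoricity, and in the local case uniqueness on all infinite domains.

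On a finite domain there are no pictures, so $\sP$ is empty. It remains to add the rule that $\sQ_i(\A)$ fails if $A$ carries an order which is a well-order together with its converse.
\end{proof}

\section{From categoricity to invariance}\label{sec:fo}

Two structures are \emph{potentially isomorphic} if there is a back-and-forth system between them. They then become isomorphic in any extension in which both are countable. A \emph{similarity} between $\A$ and $\B$ is a relation $\pi$ with domain $A$ and range $B$ such that $\pi$-related tuples satisfy the same relations of the two structures.

If $\Gamma$ is generically categorical and determines $Q$, let $Q^{V[G]}$ be the corresponding quantifier of $V[G]$. We call $Q$ \emph{absolute} if $Q^{V[G]}=Q^{V[G][H]}\cap V[G]$ for all successive generic extensions.

\begin{thm}\label{thm:fo}
Let $\Gamma$ be generically categorical, and let $\bar Q$ be the quantifiers it determines.
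\begin{enumerate}
\item Each $Q_i$ is absolute and invariant under potential isomorphism. If $\Gamma$ is equality-free, each $Q_i$ is also invariant under similarities.
\item If $\La(\bar Q)$ is axiomatizable or countably compact, then each $Q_i$ is first-order definable.
\item If $\Gamma$ is equality-free and $\La^-(\bar Q)$ is axiomatizable or countably compact, then each $Q_i$ is first-order definable without equality.
\end{enumerate}
\end{thm}

The converses of (2) and (3) are clear, since an explicit definition is a generically categorical rule. The proof rests on one idea, used twice: a solution in a larger setting can be pulled back, and uniqueness then identifies it with the given one.

\begin{lemma}\label{lem:collapse}
Suppose that $\Gamma$ is categorical both in $V$ and in an extension $V[G]$ by $\Col(\omega,\kappa)$. Then $Q_i^{V[G]}\cap V=Q_i$. If this happens for arbitrarily large $\kappa$, each $Q_i$ is invariant under potential isomorphism.
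\end{lemma}

\begin{proof}
Fix $D\in V$. Let $q_i$ be the set of structures in $Q_i^{V[G]}\cap V$ with universe included in $D$. The forcing is homogeneous and $Q_i^{V[G]}$ is definable from $\Gamma$, so $q_i\in V$. Let $\M\in V$ be a structure on a subset of $D$. By induction, each formula defines the same relation in $\M$ under $\bar q$ in $V$ as under $\bar Q^{V[G]}$ in $V[G]$. So $\bar q$ is a solution on $D$ in $V$. Choosing $D$ to settle a given structure proves the first claim. For the second, choose $\kappa$ at least as large as the two structures.
\end{proof}

\begin{lemma}\label{lem:similar}
The quantifiers determined by a categorical set of equality-free rules are invariant under similarities.
\end{lemma}

\begin{proof}
For a non-empty set $I$, let $\A\times I$ be the structure on $A\times I$ whose relations are pulled back along the projection. Put $Q_i'=\{\A:\A\times I\in Q_i\}$. By induction, an equality-free formula holds of a tuple of $\M\times I$ under $\bar Q$ iff it holds of its projection in $\M$ under $\bar Q'$. So $\bar Q'$ validates the rules, and $\bar Q'=\bar Q$ by Lemma \ref{lem:unique}.

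Let $\pi$ be a similarity between $\A$ and $\B$. The two projections induce the same structure on the set $\pi$. If $I$ is infinite and $|I|\ge|\pi|$, then $\A\times I\cong\pi\times I\cong\B\times I$, because all fibres over $A$ and over $B$ have size $|I|$.
\end{proof}

The next lemma is a known form of Lindstr\"om's theorems \cite{Lind,Bar74}. We recall the argument.

\begin{lemma}\label{lem:lind}
If $Q$ is invariant under potential isomorphism and $\La(Q)$ is axiomatizable or countably compact, then $Q$ is first-order definable.
\end{lemma}

\begin{proof}
Otherwise there are, for every $n$, structures $\A\in Q$ and $\B\notin Q$ that agree on sentences of quantifier rank $n$. Write a sentence $\psi$ describing the following situation. We have $\sQ(\A)$ and $\neg\sQ(\B)$. The set $K$ is linearly ordered with a last element, and every element except the first has an immediate predecessor. For each $k\in K$ there is a non-empty set $I_k$ of partial isomorphisms, whose members have back-and-forth extensions in $I_{k-1}$.

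By Fra\"\i ss\'e's theorem, $K$ can have any finite size in a model of $\psi$. It cannot be infinite, since $\A$ and $\B$ would then be potentially isomorphic. So countable compactness fails. Also, a first-order sentence $\chi$ in a disjoint vocabulary holds in all finite structures iff $\psi$ implies the relativization of $\chi$ to $K$. By Trakhtenbrot's theorem $\La(Q)$ is not axiomatizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fo}]
For large $\kappa$, an extension of $V[G][H]$ by $\Col(\omega,\kappa)$ is also an extension of $V[G]$ by $\Col(\omega,\kappa)$. Applying Lemma \ref{lem:collapse} over both models gives absoluteness. The rest of (1) follows from Lemmas \ref{lem:collapse} and \ref{lem:similar}, and (2) follows from Lemma \ref{lem:lind}.

For (3), let $\phi^E$ be $\phi$ with equality replaced by a new symbol $E$. If $E$ is a congruence of $\M$, then by induction and invariance under similarities, $(\M,E)\models\phi^E$ iff $\M/E\models\phi$. So $\La(\bar Q)$ inherits axiomatizability or countable compactness from $\La^-(\bar Q)$, and $Q_i$ has a first-order definition $\phi$. The largest congruence $E$ of a structure $\A$ of finite type is uniformly definable without equality, and $\A\in Q_i$ iff $\A/E\in Q_i$. Substituting the definition of $E$ in $\phi^E$ gives what we want.
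\end{proof}

\section{The extent of generic categoricity}\label{sec:main}

\subsection{Universally Baire sets and their quantifiers}

Throughout this section we assume that there is a proper class of Woodin cardinals. This remains true after set forcing. We write $\RR$ for $\omega^\omega$. A set $X\subseteq\RR$ is \emph{universally Baire} (uB) if for every forcing there are trees $T,U$ such that $X=p[T]$ and the projections of $T$ and $U$ are complementary in the extension. The set $X^{V[G]}=p[T]^{V[G]}$ does not depend on the choice of such trees.

A formula is \emph{projective} if it is a parameter-free formula of second-order arithmetic with predicates for sets of reals. It is $\Sigma^2_1$ if it has the form $\exists Z\subseteq\RR\ \Phi$ with $\Phi$ projective. We shall use the following known facts. The first is from \cite{FMW}. The others are due to Martin, Steel and Woodin; see \cite{Larson,Steel,Larson23}, and for (F4) also \cite[Fact 6.1]{GH}.

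\begin{itemize}
\item[(F1)] $X$ is uB iff $f^{-1}[X]$ has the Baire property for every infinite cardinal $\mu$ and every continuous $f:\mu^\omega\to\RR$. The uB sets form a $\sigma$-algebra closed under continuous preimages.
\item[(F2)] If $B$ is uB, then all sets of reals in $L(B,\RR)$ are uB and $L(B,\RR)\models \mathrm{AD}^+$. Every uB set has a scale whose prewellorders are uB. In particular, uB relations are uniformized by uB functions.
\item[(F3)] If $X$ is uB, then $X^{V[G]}$ is uB in $V[G]$ and
\[(H(\omega_1),\in,X)\prec(H(\omega_1)^{V[G]},\in,X^{V[G]}).\]
\item[(F4)] If $B$ is uB, every $\Sigma^2_1$ sentence true in $L(B,\RR)$ has a witness that is $\Delta^2_1$ in $L(B,\RR)$, without parameters.
\item[(F5)] Let $\delta$ be Woodin and let $a\in V_\delta$ be a stationary set of countable subsets of $H$. There is a generic extension $V[K]$, by the stationary tower, with an elementary embedding $j:V\to N$ such that $N$ is transitive, $j(\delta)=\delta$, $N$ and $V[K]$ have the same $V_\delta$, and $j[H]\in j(a)$.
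\end{itemize}

Fix a type. A \emph{code} is a real listing the atomic diagram of a structure on $\omega$ together with a congruence; it codes the quotient. Thus finite structures also have codes. A set of codes is \emph{invariant} if it is closed under isomorphism of the coded structures.

Let $X$ be an invariant uB set of codes. Its \emph{canonical extension} $Q_X$ consists of the structures $\A$ whose codes belong to $X^{V[G]}$ in an extension in which $\A$ is countable. This does not depend on the extension. Indeed, $X^{V[G]}$ is always invariant by (F3), and conditions forcing opposite answers could be realized together in a product extension. It follows that $Q_X$ is a quantifier, and that $Q_X=Q_{X^{V[G]}}\cap V$.

Call $X\subseteq\RR$ \emph{$\Omega$-recursive} if it is $\Delta^2_1$ in $L(B,\RR)$ for some uB set $B$.\footnote{The name is borrowed from Woodin's $\Omega$-logic \cite{Woodin}. Only the definition given here will be used.} Every set defined by a projective formula is $\Omega$-recursive.

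\begin{thm}\label{thm:main}
Assume that there is a proper class of Woodin cardinals. For a quantifier $Q$ the following are equivalent.
\begin{enumerate}
\item $Q$ is determined by a finite, generically categorical set of rules.
\item $Q=Q_X$ for an invariant $\Omega$-recursive set $X$ of codes.
\end{enumerate}
The rules can be taken equality-free iff $Q$ is moreover invariant under similarities.
\end{thm}

\subsection{From rules to sets of reals}

Let $\Gamma$ be finite and generically categorical. The following argument is a variant of Woodin's tree production lemma (see \cite{Steel}).

\begin{lemma}\label{lem:ub}
If $\Gamma$ determines $Q$, the set $X$ of codes of members of $Q$ is uB.
\end{lemma}

\begin{proof}
Fix a forcing $\PP$, and let $\dot X$ name the set of codes of members of $Q^{V[\dot G]}$. Let $H$ be a transitive set containing $\PP$, its subsets, and all nice names for reals. For a countable $M\subseteq H$, a \emph{test} is a tuple $(g,\dot x,x,p)$ such that
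\begin{itemize}
\item $g$ is a filter on $\PP\cap M$ meeting every dense subset of $\PP$ that belongs to $M$;
\item $\dot x\in M$ is a name for a real, and each initial segment of the real $x$ is forced by some member of $g$ to be an initial segment of $\dot x$;
\item $p\in g$ decides the statement $\dot x\in\dot X$.
\end{itemize}
Call $M$ \emph{correct} if for each test, $x\in X$ iff $p\Vdash\dot x\in\dot X$.

We claim that club many $M$ are correct. If not, let $a$ be the stationary set of incorrect $M$. Choose a domain $D$ that settles all structures on subsets of $\omega$, choose a Woodin cardinal $\delta$ with $a,D\in V_\delta$, and take $j:V\to N\subseteq V[K]$ as in (F5). In $N$, the domain $j(D)$ settles all structures on subsets of $\omega$. The models $N$ and $V[K]$ have the same reals and the same solutions on $j(D)$. Hence $j(X)$ is the set of codes of members of $Q^{V[K]}$.

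Now $j[H]$ is incorrect in $N$. Pulling a failed test back along $j$, we get a $V$-generic filter $g\subseteq\PP$ in $V[K]$ and a real $x\in V[g]$ on which $j(X)$ and $\dot X_g$ disagree. But $V[K]$ is a generic extension of $V[g]$, so this contradicts the absoluteness of $Q$. The claim is proved.

Take $F:H^{<\omega}\to H$ such that every countable set closed under $F$ is correct. Let $T$ be the tree of attempts to enumerate a real $x$, a set $M$ closed under $F$, and a test $(g,\dot x,x,p)$ with $p\Vdash\dot x\in\dot X$. Define $U$ likewise, with $p\Vdash\dot x\notin\dot X$. Then $p[T]\subseteq X$ and $p[U]\cap X=\emptyset$. So the projections are disjoint, and they remain so in every extension.

If $G\subseteq\PP$ is generic, every real of $V[G]$ lies in one of the projections. To see this, take in $V[G]$ a countable $M\subseteq H$ that contains a name for the real and is closed enough for $G\cap M$ to give a test. By absoluteness of well-foundedness, every real of $V$ lies in one of the projections in $V$. So $X=p[T]$.
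\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, from (1) to (2)]
Let $\Gamma$ determine $\bar Q$, and let $\bar X$ be the corresponding sets of codes. Let $\Phi(\bar Y)$ say that the $Y_i$ are invariant sets of codes under which $\Gamma$ holds in all countable structures. This is projective, and $\bar X$ satisfies it.

Suppose that $\bar Y$ is a tuple of uB sets satisfying $\Phi$. Given any structure $\M$, pass to an extension $V[G]$ in which it is countable. By (F3), $\Gamma$ holds in $\M$ under the quantifiers $Q_{Y_i^{V[G]}}$. These extend the $Q_{Y_i}$, so $\Gamma$ holds in $\M$ under the $Q_{Y_i}$ in $V$. By Lemma \ref{lem:unique}, $Q_{Y_i}=Q_i$, and hence $\bar Y=\bar X$.

By Lemma \ref{lem:ub} this applies to $\bar X$ itself, so $Q_i=Q_{X_i}$. By (F2), $\bar X$ is the only solution of $\Phi$ in $L(\bar X,\RR)$. So each $X_i$ is $\Delta^2_1$ in that model.
\end{proof}

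\subsection{From sets of reals to rules}

There are two difficulties in the other direction. A $\Sigma^2_1$ definition has many witnesses, whereas the rules must have only one solution. And the rules have to exclude solutions that are not uB. We first deal with the witnesses.

For a uB set $W$, let $[W]$ consist of the continuous preimages of $W$ and of its complement. By (F2) and the theorems of Wadge and Martin, these families are well-ordered by inclusion. Quantification over $[W]$ is projective in $W$.

Let $\Psi(Y,W,e,x)$ be a projective formula saying that $W$ codes a set $W_0$ together with the satisfaction relation for projective formulas in $Y$ and $W_0$, and that according to it the $e$th formula holds of $x$. Put
\begin{align*}
\C_e&=\{Y\text{ uB}:\Psi(Y,W,e,\bar0)\text{ for some uB set }W\},\\
E(W,d)&=\{x:\Psi(\emptyset,W',d,x)\text{ for some }W'\in[W]\},
\end{align*}
where $\bar 0$ is the constant zero sequence. By (F2), the $\C_e$ are the families of uB sets that are defined by a $\Sigma^2_1$ formula with uB witnesses. In $L(B,\RR)$ no map from $\RR$ is cofinal in the Wadge ranks. Hence every $\Sigma^2_1$ set of that model equals $E(W,d)$, for some $d$ and all $W$ of sufficiently high Wadge rank in the model.

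\begin{lemma}\label{lem:basis}\
\begin{enumerate}
\item $X$ is $\Omega$-recursive iff $\C_e=\{X\}$ for some $e$.
\item There is a recursive function $s$ such that, in every generic extension, $\C_{s(e)}$ is a one-element subset of $\C_e$ whenever $\C_e\ne\emptyset$, and is empty otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\C_e=\{X\}$, with witness $W$, then $X$ is the unique solution of a $\Sigma^2_1$ condition in $L(X,W,\RR)$, and so is $\Delta^2_1$ there. Conversely, let $d_0,d_1$ index $\Sigma^2_1$ definitions of $X$ and of its complement in $L(B,\RR)$. Some $W$ in that model has $E(W,d_0)\cup E(W,d_1)=\RR$. So the least family $[W]$ with this property lies in $L(B,\RR)$, and for it $E(W,d_0)=X$. That $[W]$ is least and $Y=E(W,d_0)$ is a projective statement about $Y$ and $W$, since the smaller families are generated by members of $[W]$. Let $e$ be its index.

(2) Call $(W,d)$ \emph{good} for $e$ if $\Psi(E(W,d),W',e,\bar 0)$ holds for some $W'\in[W]$. Suppose that $\C_e\neq\emptyset$, and take $L(B,\RR)$ containing a member of $\C_e$ and a witness. By (F4), some member of $\C_e$ is $\Sigma^2_1$ in that model and has a witness there. So a good pair exists. Order the good pairs first by $[W]$ and then by $d$. Let $s(e)$ index the projective statement that $Y=E(W,d)$ for a number $d$ such that $(W,d)$ is a minimal good pair. The argument uses only the large cardinal hypothesis, so it applies in every generic extension.
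\end{proof}

Put $r(m,x,y)=\langle1,m,x(0),y(0),x(1),y(1),\dots\rangle$. Say that $Y'$ \emph{controls} $Y$ if the relations
\[x\le_m y\iff r(m,x,y)\in Y'\]
are prewellorders of $\RR$ with the following property: if $x_k\to x$ and, for each $m$, the $x_k$ are eventually $\le_m$-equivalent to each other, then $x_k\in Y\leftrightarrow x\in Y$ for all large $k$. This is a projective notion. Every uB set $Y$ is controlled by a uB set. For by (F2) we can take scales on $Y$ and on its complement, and let $\le_m$ put $Y$ first and follow the $m$th norm on each side.

\begin{lemma}\label{lem:sequence}
Let $X$ be $\Omega$-recursive. There is a $\Pi^1_1$ formula $\Phi$ such that in every generic extension $V[G]$ exactly one sequence $(S_n)_{n<\omega}$ of uB sets satisfies $\Phi$. Moreover, $S_0=X^{V[G]}$ and $S_{n+1}$ controls $S_n$.
\end{lemma}

\begin{proof}
Code a function $f:\RR\to\RR$ by the set of triples $(x,m,k)$ with $f(x)(m)=k$. Let $\Xi(Y,Z,e)$ say that $Z$ codes a set $W$ and Skolem functions witnessing $\Psi(Y,W,e,\bar0)$. This is $\Pi^1_1$. By uniformization, a uB set $Y$ belongs to $\C_e$ iff $\Xi(Y,Z,e)$ holds for some uB set $Z$.

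Write $(Y')_0=\{z:0^\frown z\in Y'\}$. Let $t$ be recursive and such that $\C_{t(e)}$ consists of the uB sets $Y'$ for which some uB set $Y$ is controlled by $Y'$ and satisfies $\Xi(Y,(Y')_0,e)$. If $\C_e$ is non-empty, so is $\C_{t(e)}$.

Take $e$ with $\C_e=\{X\}$, and put $e_0=s(e)$ and $e_{n+1}=s(t(e_n))$. By (F3), $X^{V[G]}$ belongs to $\C_{e_0}$ as computed in $V[G]$. So by induction each $\C_{e_n}$ has exactly one member $S_n$ in $V[G]$, and $S_{n+1}$ controls $S_n$. Let $\Phi$ say that $\Xi(S_n,(S_{n+1})_0,e_n)$ holds for all $n$. Our sequence satisfies $\Phi$. In any sequence of uB sets satisfying $\Phi$, the $n$th term belongs to $\C_{e_n}$, and so equals $S_n$.
\end{proof}

We now exclude the solutions that are not uB. We do so by making a solution supply its own witnesses to the Baire property in (F1), and control makes these witnesses canonical. The use of scales below is modelled on Woodin's condensation argument for self-justifying systems.

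A \emph{simple name} is a pair $(\PP,\tau)$, where $\PP$ is a partial order and $\tau:\PP\to\omega^{<\omega}$ is such that stronger conditions get longer sequences and $\{p:|\tau(p)|\ge m\}$ is dense for each $m$. For a filter $g$ put $\tau[g]=\bigcup_{p\in g}\tau(p)$. Let $(\PP\times\PP,\tau^m)$ be the obvious simple name for $r(m,\tau[\dot G_0],\tau[\dot G_1])$. For the sequence of Lemma \ref{lem:sequence}, put
\begin{align*}
O_n(\PP,\tau)&=\{p:p\Vdash\tau[\dot G]\in S_n^{V[\dot G]}\},\\
D_{n,m}(\PP,\tau)&=\{p:|\tau(p)|\ge m\text{ and }(p,p)\in O_{n+1}(\PP\times\PP,\tau^m)\}.
\end{align*}

\begin{lemma}\label{lem:baire}
For every simple name and every $n$, the following hold.
\begin{enumerate}
\item $p\in O_n$ iff $O_n$ is dense below $p$.
\item Each $D_{n,m}$ is dense.
\item If a filter $g$ meets $D_{n,m}$ for all $m$, then $\tau[g]\in S_n$ iff $g$ meets $O_n$.
\end{enumerate}
\end{lemma}

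\begin{proof}
Part (1) holds for every set of the form $\{p:p\Vdash\phi\}$. Let $\le_m$ be the prewellorders given by $S_{n+1}$. By (F3) they still control $S_n$ in every generic extension.

(2) Suppose that no $q\le p$ has $(q,q)\in O_{n+1}(\PP\times\PP,\tau^m)$. Starting with $q_0=p$, choose $a_k,q_{k+1}\le q_k$ such that $(a_k,q_{k+1})$ forces $\tau[\dot G_1]<_m\tau[\dot G_0]$. Then $(a_k,a_{k+1})$ forces the same. In a generic extension take mutually generic filters $G_k\ni a_k$. The reals $\tau[G_k]$ form a descending sequence for $\le_m$, which is impossible. So the conditions $q$ with $(q,q)\in O_{n+1}$ form a dense open set, and (2) follows.

(3) Choose $p_k\in g$ with $p_k\in D_{n,m}$ for all $m\le k$, and with $p_k\le p_m$ for $m\le k$. If $g$ meets $O_n$, choose them in $O_n$. If it does not, each $p_k$ has an extension forcing $\tau[\dot G]\notin S_n^{V[\dot G]}$. In a generic extension take mutually generic filters $G_k\ni p_k$, containing these extensions in the second case. Put $x_k=\tau[G_k]$.

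Then $x_k\to\tau[g]$. For distinct $k,l\ge m$ we have $(p_m,p_m)\in G_k\times G_l$, and so $x_k\le_m x_l$. Hence the $x_k$ are eventually $\le_m$-equivalent. In the first case all $x_k$ lie in the extension of $S_n$, and in the second none does. By control, the same is true of $\tau[g]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, from (2) to (1)]
For a structure $\A$, let $(A^{<\omega},\tau_\A)$ be the simple name for the code obtained by pulling $\A$ and its equality back along the generic surjection $\omega\to A$. Then $\A\in Q_X$ iff $\emptyset\in O_0(A^{<\omega},\tau_\A)$. Let the class $S$ consist of
\begin{itemize}
\item the pairs $(0,\A)$ with $\A\in Q_X$;
\item the tuples $(1,n,x)$ with $x\in S_n$;
\item the tuples $(2,n,\PP,\tau,p)$ with $(\PP,\tau)$ a simple name and $p\in O_n(\PP,\tau)$.
\end{itemize}
Any class of tuples of these three shapes gives sets $S_n'$ and $O'_n$, and from the latter we get sets $D'_{n,m}$ by the formula above. Let $\sigma$ say that the members of $\mathsf S$ have these shapes, that $(S'_n)$ satisfies $\Phi$, that the three statements of Lemma \ref{lem:baire} hold for the primed sets, and that $(0,\A)\in\mathsf S$ iff $\emptyset\in O'_0(A^{<\omega},\tau_\A)$. This is $\Pi_1$, and $S$ satisfies it.

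Choose $\lambda$ so large that every set of reals which is not uB fails the test in (F1) for some $\mu\le\lambda$. Consider any interpretation of $\mathsf S$ satisfying $\sigma$ in $H(\lambda^+)$. Let $f:\mu^\omega\to\RR$ be continuous, with $\mu\le\lambda$. There is a simple name $(\mu^{<\omega},\tau)$ such that $f(z)=\tau[g_z]$, where $g_z$ is the set of initial segments of $z$. For comeagre many $z$, the filter $g_z$ meets all $D'_{n,m}$, and then $f(z)\in S'_n$ iff $g_z$ meets $O'_n$. So $f^{-1}[S'_n]$ has the Baire property. Thus the $S'_n$ are uB, and $S'_n=S_n$ by Lemma \ref{lem:sequence}.

Suppose that $O'_n\neq O_n$ for some simple name in $H(\lambda^+)$. By Lemma \ref{lem:baire}(1), some $q$ belongs to one of these sets and has no extension in the other. Take a filter containing $q$ and meeting all $D_{n,m}$ and $D'_{n,m}$. It meets exactly one of $O_n$ and $O_n'$, which contradicts Lemma \ref{lem:baire}(3). So $O'_n=O_n$, and the last clause of $\sigma$ fixes the pairs $(0,\A)$.

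Thus $\sigma$ defines $S$. The same argument works for the same $\sigma$ in every $V[G]$, with $X^{V[G]}$ in place of $X$. By Lemma \ref{lem:compile}, $\Gamma_\sigma$ is generically categorical and determines $Q_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, the equality-free case]
One direction is Lemma \ref{lem:similar}. For the other, let $\Gamma$ determine $Q=Q_1,\dots,Q_m$, with $Q$ invariant under similarities. This invariance persists in generic extensions: for countable structures by (F3), and for the others by collapsing them. Let $Q_i^*$ consist of the $(\A,E)$ such that $E$ is a congruence of $\A$ and $\A/E\in Q_i$. The following equality-free rules are valid for $Q$ and the $Q^*_i$.
\begin{enumerate}
\item[(a)] If $\sQ_i^*(\A,E)$, then $E$ is a congruence of $\A$.
\item[(b)] If $\pi$ is a similarity between $(\A,E)$ and $(\B,E')$, then $\sQ_i^*(\A,E)\leftrightarrow\sQ^*_i(\B,E')$.
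\item[(c)] For $\phi\in\Gamma$: if $E$ is a congruence for the letters of $\phi$, then $\phi$ holds with $E$ in place of equality and $\sQ_i^*(\cdot,E)$ in place of $\sQ_i$.
\item[(d)] If $E$ is a congruence of $\A$, then $\sQ(\A)\leftrightarrow\sQ_1^*(\A,E)$.
\end{enumerate}
Take a solution of these rules on $D$. By (c), the sets $q_i=\{\A:\sQ^*_i(\A,=)\}$ form a solution of $\Gamma$ on $D$. By (a) and (b) they determine the interpretation of $\sQ_i^*$, since $(\A,E)$ is similar to its restriction to a set of representatives. By (d) they determine that of $\sQ$. So the new rules are generically categorical.
\end{proof}

Let $\La_\Omega$ be first-order logic extended by all the quantifiers described in Theorem \ref{thm:main}. It can define well-order, and yet it behaves well in the following respects.\footnote{Compare Burgess \cite{Burgess}, who shows that interpolation, and even the weak Beth property, fails for the $\Delta_1$-definable logics that can express well-order.}

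\begin{cor}\label{cor:craig}
Every satisfiable sentence of $\La_\Omega$ has a countable model, and $\La_\Omega$ has the Craig interpolation property.
\end{cor}

\begin{proof}
By Lemma \ref{lem:basis}(1), a set that is projective in finitely many $\Omega$-recursive sets is $\Omega$-recursive. So the set $X$ of codes of models of a sentence $\phi$ is $\Omega$-recursive. If $\phi$ has a model, this model still satisfies $\phi$ in an extension in which it is countable. By (F3), $X\neq\emptyset$.

Suppose that $\phi\models\chi$. Let $Y$ be the set of codes of reducts, to the common vocabulary, of countable models of $\phi$. It is invariant and $\Omega$-recursive. The sentence $\psi$ expressing membership in $Q_Y$ satisfies $\phi\to\psi$ and $\psi\to\chi$ in all countable structures. By the first part both implications are valid.
\end{proof}

\section{Categoricity without forcing}\label{sec:two}

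We now drop the requirement that uniqueness survive forcing, and so return to the criterion of Bonnay and Speitel. A class of infinite structures is $\Delta^2_1$ if it and its complement among the infinite structures are both definable by sentences $\exists\mathcal Y\phi$, where $\mathcal Y$ is a tuple of third-order variables and $\phi$ is second-order.

\begin{thm}\label{thm:two}\
\begin{enumerate}
\item For every sufficiently large $\kappa$, the following holds after forcing with $\Col(\omega,\kappa)$: the quantifiers determined by a categorical, recursively enumerable set of rules are invariant under potential isomorphism.
\item If $V=L$, a class of infinite structures is determined by a finite, locally categorical set of rules iff it is $\Delta^2_1$.
\item If $V=L$, there is a finite, locally categorical set of rules determining quantifiers $\bar K$ such that $\La(\bar K)$ is axiomatizable, countably compact, and strictly stronger than first-order logic.
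\end{enumerate}
\end{thm}

\begin{cor}\label{cor:indep}
Each of the following statements is independent of ZFC, if ZFC is consistent.
\begin{enumerate}
\item `There are uncountably many' is determined by a finite, locally categorical set of rules.
\item If $\La(\bar Q)$ is axiomatizable and its valid sentences form a locally categorical set of rules, then the $Q_i$ are first-order definable.
\end{enumerate}
\end{cor}

\begin{proof}
In the model of Theorem \ref{thm:two}(1), the first statement fails, and the second holds by Lemma \ref{lem:lind}. In $L$ the first holds by Theorem \ref{thm:two}(2), and the second fails by Theorem \ref{thm:two}(3).
\end{proof}

\subsection{After a collapse}

The argument is of the kind used for maximality principles in \cite{Hamkins}.

\begin{proof}[Proof of Theorem \ref{thm:two}(1)]
For each recursively enumerable $\Gamma$, let $C_\Gamma$ be the class of infinite cardinals $\lambda$ such that $\Col(\omega,\lambda)$ forces $\Gamma$ to be categorical. Let $\kappa$ lie above all those $C_\Gamma$ that are bounded, and let $G\subseteq\Col(\omega,\kappa)$ be generic. If $\Gamma$ is categorical in $V[G]$, then $\kappa\in C_\Gamma$ by homogeneity, and so $C_\Gamma$ is unbounded. For $\lambda>\kappa$, an extension of $V[G]$ by $\Col(\omega,\lambda)$ is also such an extension of $V$. Now apply Lemma \ref{lem:collapse} over $V[G]$.
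\end{proof}

\subsection{Third-order definability}

From here to the end of the section we assume $V=L$.

\begin{lemma}\label{lem:third}
From the definitions of finitely many $\Delta^2_1$ classes $Q_i$ of infinite structures one can compute a $\Pi_1$ sentence $\sigma$ that locally defines a class $S$ with $Q_i=\{\A:(i,\A)\in S\}$.
\end{lemma}

\begin{proof}
We first make the third-order witnesses unique. Let $\lambda$ be infinite and let $H=H(\lambda^+)$. Call a level $L_\alpha$ \emph{adequate} if $H\in L_\alpha\models\mathrm{ZF}^-$ and, for each $i$ and each $\A$ with universe $\lambda$, it contains a witness for $\A\in Q_i$ or for $\A\notin Q_i$. The level $L_{\lambda^{++}}$ is adequate. Let $L_\alpha$ be the least adequate level. By condensation, all its elements are definable from members of $H\cup\{H\}$. Let $Y\subseteq H$ be its theory with constants for these.

Then $Y$ is the only complete consistent theory with the following properties.
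\begin{itemize}
\item It contains $\mathrm{ZF}^-+V=L$, and says that the universe is adequate and no level is.
\item In its model of definable elements, the members of $H$ are exactly the ones named by the constants for members of $H$, and membership between these is the true one.
\item That model is well-founded.
\end{itemize}
Indeed, such a model collapses to the least adequate level. All this is first-order over $(H,\in,Y)$, because $H$ is closed under countable sequences. Membership of $\A$ in $Q_i$ can be read off from $Y$.

For an ordinal $\mu$ of size $\lambda$, code the elements of $H$ by binary relations on $\mu$ in the usual way. We obtain a second-order sentence $\Phi$ with a predicate $\mathcal Y$ of relations, which has exactly one solution $\mathcal Y_\mu$ on each infinite ordinal $\mu$. We also obtain second-order formulas $\psi_i$ that, given $\mathcal Y_\mu$, define $Q_i$ among the structures with universe $\mu$.

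Let $S$ consist of the pairs $(i,\A)$ with $\A\in Q_i$, and of two further kinds of tuples, with distinct tags. The first kind records which second-order sentences, with elements and relations as parameters, are true in $(\mu,\mathcal Y_\mu)$. The second kind records, for each true sentence $\exists Z\phi(Z)$, the members of the $<_L$-least witness.

The sentence $\sigma$ says that the members of $\mathsf S$ have these shapes, and that for each infinite $\mu$ the following hold.
\begin{itemize}
\item The Tarski clauses hold for the connectives, the first-order quantifiers, and the atomic sentences not involving $\mathcal Y$.
\item If some $\phi(R)$ is recorded as true, then so is $\exists Z\phi(Z)$.
\item Let $R$ be the relation recorded for $\exists Z\phi(Z)$. If this sentence is recorded as true, then $\phi(R)$ is, and no $\phi(R')$ with $R'<_LR$ is. Otherwise $R=\emptyset$.
\item $\Phi$ is recorded as true.
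\item If $\A\cong\B$ and $\B$ has universe $\mu$, then $(i,\A)\in\mathsf S$ iff $\psi_i(\B)$ is recorded as true.
\end{itemize}
This is $\Pi_1$, because $<_L$ is $\Sigma_1$ and occurs only in a hypothesis.

Take any interpretation satisfying $\sigma$ in $H(\lambda^+)$, and an infinite $\mu<\lambda^+$. The atomic sentences recorded as true define some $\mathcal Y$. By induction on sentences, truth and least witnesses are recorded correctly for $(\mu,\mathcal Y)$. So $\Phi$ holds, $\mathcal Y=\mathcal Y_\mu$, and the interpretation is $S\cap H(\lambda^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(2)]
If $\Gamma$ is finite and locally categorical, then $\A\in Q$ iff some solution on $A$ contains $\A$, and $\A\notin Q$ iff some solution on $A$ omits it. So $Q$ is $\Delta^2_1$. The converse follows from Lemmas \ref{lem:third} and \ref{lem:compile}.
\end{proof}

\subsection{A compact logic fixed by its rules}

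The quantifiers just obtained are far from compact, since they include well-order. To restore compactness we shall let quantifiers follow the opinions of some non-standard models of set theory. These models have to be rigid enough for their opinions to respect isomorphism.

Let $T_0$ consist of the Separation scheme and a sufficiently large finite part of $\mathrm{ZFC}+V=L$. It has definable Skolem functions. We identify a set or structure of a model $N\models T_0$ with its extension. The following lemma uses Shelah's method for eliminating undefinable isomorphisms \cite{Shelah,MS}. We need it for many models at once, so we give the proof.

\begin{lemma}\label{lem:rigid}
For every theory $T\supseteq T_0$ in the language of set theory there is a family $\mathcal N$ of at most $\aleph_1$ models of $T$ with the following properties.
\begin{enumerate}
\item Every countable model of $T$ embeds elementarily in a member of $\mathcal N$.
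\item Each $N\in\mathcal N$ has size $\aleph_1$, and so has its set of rationals.
\item If $f$ is an isomorphism from an ordered field of $N\in\mathcal N$ onto an ordered field of $N'\in\mathcal N$, then $N=N'$ and $f$ is a set of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M\models T$ be countable. A pair $(U,U')$ of subsets of a set of $M$ is \emph{inseparable} if no set of $M$ includes $U$ and is disjoint from $U'$. Given an ordered field $F$ of $M$, force with the somewhere dense subsets of $F$ that are sets of $M$. A sufficiently generic filter is an ultrafilter on the subsets of $F$ in $M$. The ultrapower by definable functions is a countable elementary extension $M[x]$, whose elements have the form $g(x)$ for a new element $x$ of $F$. We make two claims about sufficiently generic filters.

First, countably many given inseparable pairs remain inseparable. Fix such a pair, a function $g$ and a condition $X$. Suppose that no stronger condition forces $u\notin g(x)$ for some $u\in U$, or $u\in g(x)$ for some $u\in U'$. Then the set of $u$ for which $\{b\in X:u\notin g(b)\}$ is nowhere dense separates the pair in $M$, a contradiction.

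Second, let $f:F\to F'$ be an isomorphism onto an ordered field of $M$, and suppose that $f$ is not a set of $M$. Then the pair
\[\bigl(\{f(a):a<x\},\ \{f(a):a>x\}\bigr),\tag{$*$}\]
where $a$ ranges over the old elements of $F$, is inseparable in $M[x]$. Fix $g$ and $X$, and assume, as we may, that $X$ is a dense subset of an open interval $J$. If no stronger condition prevents $g(x)$ from separating the pair, then for every $a$ the sets $\{b\in X:f(a)\in g(b)\}$ and $\{b\in X:b>a\}$ differ by a nowhere dense set. For $a\in J$ this property singles out $f(a)$ in $F'$, so $f{\restriction}J$ is a set of $M$. Every element of $F$ is a quotient of differences of elements of $J$. Hence $f$ is a set of $M$, a contradiction.

If instead $F'$ belongs to another countable model $M'$, then $(*)$ is inseparable in $M'$. For given a set $Y$ of $M'$ and $X,J$ as above, pick $a\in J$. We can force $x>a$ if $f(a)\notin Y$, and $x<a$ if $f(a)\in Y$.

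Now use CH to list the countable models of $T$ as $M_i$, $i<\omega_1$, and use $\diamondsuit$ to build continuous elementary chains of countable models, the $i$th starting from $M_i$ at stage $i$. Each chain carries a countable list of pairs that are to remain inseparable. At stage $\alpha$, suppose that $\diamondsuit$ guesses an isomorphism $f:F\to F'$ between fields of the current models which violates (3). Extend the model containing $F$ by a generic $x$, and add $(*)$ to the list of the chain containing $F'$. In any case, extend every current model by a generic rational. By the first claim the lists stay inseparable at successor stages, and they clearly do so at limits.

The unions of the chains satisfy (1) and (2). If $f$ violated (3), its restriction would violate (3) at club many stages, and would be guessed at one of them. The set $\{c\in F':c<f(x)\}$ would then separate the pair $(*)$ added at that stage.
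\end{proof}

By (2), each $N\in\mathcal N$ has non-standard integers. So a linear order of $N$ without a last element has no non-empty well-ordered final segment.

\begin{lemma}\label{lem:local}
Let $Z$ be a set of $N\in\mathcal N$, and let $Y\subseteq Z$. If the intersection of $Y$ with every $N$-finite set is a set of $N$, then so is $Y$.
\end{lemma}

\begin{proof}
Within $N$, order $Z$ linearly and $Z\times\mathbb Z$ lexicographically. Form the field of rational functions over $\mathbb Q$ in variables $t_{z,n}$, ordered so that each variable exceeds the field generated by the earlier ones. Consider the map that sends $t_{z,n}$ to $t_{z,n+1}$ if $z\in Y$ and fixes it otherwise. It preserves the order of the variables. Its restriction to any $N$-finite set of variables is a set of $N$, and the same holds for its inverse. Each element of the field involves only an $N$-finite set of variables, so the map extends to an automorphism of the ordered field. By Lemma \ref{lem:rigid}(3) this automorphism is a set of $N$, and $Y$ is definable from it.
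\end{proof}

We can now describe the three quantifiers $K_1,K_2,K_3$. Let $\bar R$ list the schematic letters occurring in (W1), (W2), (P1)--(P3) and in the rules stating that $\sW$ and $\sP$ respect isomorphism, together with one more unary letter. This list does not depend on $\sigma$.

A \emph{stack} is a structure $\M=(\G,\bar R)$, where $\G=(F,+,\cdot,<,B,\prec,h)$ expands an ordered field, $\prec$ linearly orders $B\subseteq F$, and $h$ and $\bar R$ are relations on $B$, with $h$ binary. For $b\in B$, the stack $\M_b$ is obtained by restricting $B,\prec,h,\bar R$ to $\{c:c\prec b\}$ and keeping the field. A stack is a \emph{frame} if $h$ is an order isomorphism from a non-empty initial segment $A$ of $B$, without a last element, onto $B\setminus A$.

The quantifier $K_1$ has the type of stacks. The quantifiers $K_2$ and $K_3$ apply to structures $(\G,\A)$, where $\A$ lives on a subset of $F$ and has the type of $\sW$ or of $\sP$ respectively.

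The definitions below refer to a formula $\theta$ and a sentence $\rho$ of set theory, given as the output of a program. From the program they effectively produce a formula defining $K_1,K_2,K_3$ and a finite set $\Gamma$ of rules. By the recursion theorem we may assume that $\theta$ is this very formula, and that $\rho$ says that $\theta$ defines three quantifiers which validate $\Gamma$.

Let $T=T_0+\rho$, and let $\mathcal N$ be the $<_L$-least family in $H(\omega_2)$ given by Lemma \ref{lem:rigid}. (It is empty if $T$ is inconsistent.) Call an expansion of an ordered field \emph{internal} if it is isomorphic to a structure of some $N\in\mathcal N$. By Lemma \ref{lem:rigid}(3), $N$ is unique and the structure is unique up to isomorphism in $N$. The $K_j$ contain only expansions of ordered fields, and are defined on these as follows.
\begin{itemize}
\item An internal structure belongs to $K_j$ iff $N$ says so, according to $\theta$.
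\item A non-internal structure $\M$ belongs to $K_1$ iff it is a stack and the set $\{b\in B:\M_b\text{ is not internal}\}$ is well-ordered by $\prec$.
\item A non-internal $(\G,\A)$ belongs to $K_2$ iff $\A\in W$, and to $K_3$ iff $\A\in P$.
\end{itemize}

We still have to specify $P$. Consider five auxiliary classes: the class $K_1$ and, for $j=2,3$, the class of internal structures of the type of $K_j$ and its intersection with $K_j$. These are defined without reference to $P$. They are uniformly definable over $H(\lambda^+)$ on structures of size $\lambda$, and are therefore second-order definable. Let $\sigma$ be given for these five classes by Lemma \ref{lem:third}, and let $P$ be the quantifier obtained from it in the proof of Lemma \ref{lem:compile}.

Whether a structure represented in a picture lies in an auxiliary class is read off from the marks. So, in the manner of (L$_i$), we can write a \emph{link rule} for each $\sK_j$. It applies to every expansion of an ordered field that is represented in a picture together with its tagged pairs, and states the above definition of $K_j$ in terms of $\sW$ and $\sP$. It uses only the letters for one picture.

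Let $\gamma$ be the conjunction of (W1), (W2), (P1)--(P3), the isomorphism rules for $\sW$ and $\sP$, and the link rules. We relativize it to the extra unary letter, when that is non-empty, so that it covers all subdomains. Then $\gamma$ is valid under $W,P,\bar K$. On an infinite domain it forces $\sW$ and $\sP$ to have their intended interpretations, and the $\sK_j$ to have theirs on expansions of ordered fields.

Let $\gamma^*$ be obtained by relativizing $\gamma$ to the domain $A$ of $h$, and replacing $\sW(\A)$ by $\sK_2(\G,\A)$ and $\sP(\A)$ by $\sK_3(\G,\A)$. The set $\Gamma$ consists of the following rules.
\begin{itemize}
\item[(R0)] Each $\sK_j$ holds only of expansions of ordered fields.
\item[(R1)] If $\M$ is a stack and $\sK_1(\M_b)$ for all $b\in B$, then $\sK_1(\M)$.
\item[(R2)] If $\M$ is a frame and $\sK_1(\M)$, then $\gamma^*$.
\end{itemize}

\begin{lemma}\label{lem:correct}
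Let $\M$ be any structure of $N\in\mathcal N$. A formula of $\La(\bar K)$ holds of a tuple in $\M$ iff $N$ says that it does, according to $\theta$.
\end{lemma}

\begin{proof}
We argue by induction on the formula. At a quantifier $\sK_j$, the argument is a structure of $N$, by the induction hypothesis and Separation. If it expands an ordered field, the two verdicts agree by definition. If not, both are negative, since $N$ believes (R0).
\end{proof}

\begin{lemma}\label{lem:dichotomy}
If a frame $\M\in K_1$ is not internal, then $\prec$ is a well-order.
\end{lemma}

\begin{proof}
The set $Z=\{b:\M_b\text{ is not internal}\}$ is a well-ordered final segment of $B$. Suppose that $B$ is not well-ordered. Then neither is $B\setminus A$, since it is isomorphic to $A$. So $\M_b$ is internal for some $b\in B\setminus A$. Identify $F$ with a field of $N$. By Lemma \ref{lem:rigid}(3), an expansion of $F$ is then internal iff its relations are sets of $N$.

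The order $(A,\prec)$ is definable in $\M_b$, since $A$ consists of the elements below $b$ that are not values of $h$. So it is an order of $N$ without a last element, and has no non-empty well-ordered final segment. The same is then true of $B$, and hence $Z=\emptyset$.

Consider $Y=\{(a,\M_{h(a)}):a\in A\}$, a subset of a set of $N$. Its part below any $a\in A$ is definable in $N$ from $\M_{h(a)}$, and every $N$-finite subset of $A$ is bounded. By Lemma \ref{lem:local}, $Y$ is a set of $N$. But $\M$ is the union of the $\M_{h(a)}$, so $\M$ is internal, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}(3)]
\emph{The rules are valid.} Rule (R0) holds by definition. In an internal stack, (R1) and (R2) hold by Lemma \ref{lem:correct}, because $N\models\rho$. Let $\M$ be a non-internal stack, and let $Z$ be as in the last proof. If all $\M_b$ are in $K_1$, then $Z$ is well-ordered below each of its elements. So $Z$ is well-ordered and $\M\in K_1$, which gives (R1).

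For (R2), suppose that $\M\in K_1$ is a non-internal frame. By Lemma \ref{lem:dichotomy}, $\prec$ is an infinite well-order, so no expansion of $\G$ is internal. Hence $K_2(\G,\cdot)$ and $K_3(\G,\cdot)$ are $W$ and $P$, and $\gamma^*$ holds because $\gamma$ is valid.

\emph{The rules are locally categorical.} On a finite domain (R0) makes all three interpretations empty. Let $\bar k$ be a solution on an infinite domain $D$ of size $\lambda$. Choose $\G$ with $F=B=D$, with $\prec$ of order type $\lambda+\lambda$, and with $h$ mapping the first half $A$ onto the second. By (R1) and transfinite induction, $(\G,\bar R)\in k_1$ for all $\bar R$. By (R2), $\gamma$ is valid on $A$ when $\sW$, $\sP$ and the $\sK_j$ are interpreted by $k_2(\G,\cdot)$, $k_3(\G,\cdot)$ and the $k_j$. So $k_j$ agrees with $K_j$ on the expansions of ordered fields on subsets of $A$. By (R0) and closure under isomorphism, they agree on all structures on subsets of $D$.

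\emph{The logic is axiomatizable and countably compact.} We have shown that $\rho$ is true. Let $\Sigma$ be a countable set of sentences of $\La(\bar K)$. Extend $T$ by constants for a universe and for the relations of $\Sigma$, and by axioms saying, for each $\phi\in\Sigma$, that $\phi$ holds in this structure according to $\theta$. Call the resulting first-order theory $T_\Sigma$.

If $\Sigma$ has a model, then by reflection $T_\Sigma$ holds in some $V_\alpha$ that contains the model and for which $\theta$ is absolute. Conversely, a countable model of $T_\Sigma$ embeds elementarily in some $N\in\mathcal N$, and Lemma \ref{lem:correct} gives a model of $\Sigma$. So $\Sigma$ is satisfiable iff $T_\Sigma$ is consistent. Both properties follow.

\emph{The logic is not first-order.} No countable structure is internal. So on expansions of countable ordered fields $K_2$ expresses well-order. By compactness and the L\"owenheim--Skolem theorem, no first-order sentence does.
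\end{proof}

\section{Concluding remarks}\label{sec:final}

\subsection{Categoricity as a logicality criterion}

The examples that motivated the criterion of Bonnay and Speitel suggest that uniqueness keeps set theory out of logic. Theorem \ref{thm:two} shows that, taken on its own, it need not. In $L$ it admits every second-order property of infinite structures, uncountability included. Adding completeness does not help, because the logic of Theorem \ref{thm:two}(3) is complete and compact although its quantifiers depend on a $\diamondsuit$ construction. After a collapse both phenomena disappear. The verdicts of the criterion thus depend on the set-theoretic background, which was one of Feferman's objections to permutation invariance \cite{Fef10}.

Matters are different when uniqueness survives forcing. Absoluteness and invariance under potential isomorphism then need no separate defence, since they follow. Invariance under similarities follows as well if equality is not presupposed. Completeness leads to first-order logic, without the restriction to monadic quantifiers in \cite{Fef99} and without the Henkin semantics of \cite{Fef15}. For someone who does not insist on completeness, Theorem \ref{thm:main} says what has to be accepted. The quantifiers of $\La_\Omega$ cannot tell infinite sizes apart, but on countable structures they include everything that is second-order definable.

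\subsection{Further questions}

The rules built for Theorem \ref{thm:main} settle a structure only on a sufficiently large domain. If uniqueness on each domain is required in every generic extension, the upper bound of that theorem still applies, but we do not know the exact extent.

The logic of Theorem \ref{thm:two}(3) is only shown to be countably compact, and it would be good to have a fully compact example. One may also ask whether large cardinals decide the second statement of Corollary \ref{cor:indep}. Theorem \ref{thm:two}(1) shows that they cannot refute it, as long as they survive a collapse.

\begin{thebibliography}{99}

\bibitem{Bar72} J. Barwise, \emph{Absolute logics and $L_{\infty\omega}$}, Annals of Mathematical Logic 4 (1972), 309--340.

\bibitem{Bar74} J. Barwise, \emph{Axioms for abstract model theory}, Annals of Mathematical Logic 7 (1974), 221--265.

\bibitem{Belnap} N. Belnap, \emph{Tonk, plonk and plink}, Analysis 22 (1962), 130--134.

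\bibitem{Bonnay} D. Bonnay, \emph{Logicality and invariance}, Bulletin of Symbolic Logic 14 (2008), 29--68.

\bibitem{BE} D. Bonnay and F. Engstr\"om, \emph{Invariance and definability, with and without equality}, Notre Dame Journal of Formal Logic 59 (2018); arXiv:1308.1565.

\bibitem{BS} D. Bonnay and S. Speitel, \emph{The ways of logicality: invariance and categoricity}, in G. Sagi and J. Woods (eds.), The Semantic Conception of Logic, Cambridge University Press, 2021.

\bibitem{BW} D. Bonnay and D. Westerst\aa hl, \emph{Compositionality solves Carnap's problem}, Erkenntnis 81 (2016), 721--739.

\bibitem{Burgess} J. Burgess, \emph{Descriptive set theory and infinitary languages}, Zbornik Radova Matemati\v{c}kog Instituta (N.S.) 2 (1977), 9--30.

\bibitem{Carnap} R. Carnap, \emph{Formalization of Logic}, Harvard University Press, 1943.

\bibitem{Eng} F. Engstr\"om, \emph{Implicitly definable generalized quantifiers}, 2014, arXiv:1410.3625.

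\bibitem{Fef99} S. Feferman, \emph{Logic, logics, and logicism}, Notre Dame Journal of Formal Logic 40 (1999), 31--54.

\bibitem{Fef10} S. Feferman, \emph{Set-theoretical invariance criteria for logicality}, Notre Dame Journal of Formal Logic 51 (2010), 3--20.

\bibitem{Fef15} S. Feferman, \emph{Which quantifiers are logical? A combined semantical and inferential criterion}, in A. Torza (ed.), Quantifiers, Quantifiers, and Quantifiers, Springer, 2015.

\bibitem{FMW} Q. Feng, M. Magidor and W. H. Woodin, \emph{Universally Baire sets of reals}, in Set Theory of the Continuum, Springer, 1992, 203--242.

\bibitem{GH} G. Goldberg and D. Hathaway, \emph{On $(\Sigma^2_1)^{uB}$ absoluteness between $V$ and HOD}, 2025, arXiv:2505.01393.

\bibitem{Hamkins} J. D. Hamkins, \emph{A simple maximality principle}, Journal of Symbolic Logic 68 (2003), 527--550.

\bibitem{KV} J. Kennedy and J. V\"a\"an\"anen, \emph{Logicality and model classes}, Bulletin of Symbolic Logic 27 (2021); arXiv:2106.13506.

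\bibitem{Krasner} M. Krasner, \emph{Une g\'en\'eralisation de la notion de corps}, Journal de Math\'ematiques Pures et Appliqu\'ees 17 (1938), 367--385.

\bibitem{Larson} P. Larson, \emph{The Stationary Tower}, American Mathematical Society, 2004.

\bibitem{Larson23} P. Larson, \emph{Extensions of the Axiom of Determinacy}, American Mathematical Society, 2023.

\bibitem{Lind} P. Lindstr\"om, \emph{On extensions of elementary logic}, Theoria 35 (1969), 1--11.

\bibitem{McGee} V. McGee, \emph{Logical operations}, Journal of Philosophical Logic 25 (1996), 567--580.

\bibitem{MS} A. Mekler and S. Shelah, \emph{Some compact logics---results in ZFC}, Annals of Mathematics 137 (1993), 221--248.

\bibitem{Shelah} S. Shelah, \emph{Models with second order properties IV. A general method and eliminating diamonds}, Annals of Pure and Applied Logic 25 (1983), 183--212.

\bibitem{Sher} G. Sher, \emph{The Bounds of Logic}, MIT Press, 1991.

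\bibitem{Speitel} S. Speitel, \emph{Securing arithmetical determinacy}, Ergo, doi:10.3998/ergo.6917.

\bibitem{Steel} J. Steel, \emph{The derived model theorem}, in Logic Colloquium 2006, Cambridge University Press, 2009, 280--327.

\bibitem{Tarski} A. Tarski, \emph{What are logical notions?}, History and Philosophy of Logic 7 (1986), 143--154.

\bibitem{Woodin} W. H. Woodin, \emph{Beyond $\Sigma^2_1$ absoluteness}, Proceedings of the International Congress of Mathematicians 2002, vol.~I, 515--524.

\end{thebibliography}

\end{document}
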